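\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
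\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}

\title{\bf Mean-field backward stochastic Volterra integral equations: optimal convergence rates of particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine the optimal rate at which particle systems converge to mean-field backward stochastic Volterra integral equations. The generator has linear or quadratic growth in $Z$ and depends on the laws of both $Y$ and $Z$. In the quadratic case, Hao, Hu, and Wen bounded the $p$-th moment of the error by $N^{-1/(2\lambda)}$, for some $\lambda>1$, when the generator does not involve the law of $Z$, and asked whether $N^{-1/2}$ is attainable. We show that the optimal order in that setting is $N^{-p/4}$, and we remove the restriction on the law of $Z$. For interactions that are Lipschitz in Wasserstein distances of any orders in $[1,2]$, we obtain upper and lower bounds which match, logarithms included. If the generator is unbounded in the law of $Z$, we prove that the particle system is well posed, with uniform bounds, for all large $N$, and that it can blow up for $N=2$.

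\medskip
\noindent{\bf Key words:} Backward stochastic Volterra integral equation; propagation of chaos; quadratic growth; BMO martingale; optimal rate

\medskip
\noindent{\bf AMS subject classifications.} 60H20; 60H10; 60K35

\section{Introduction}

Fix $T>0$, and let $W$ be a $d$-dimensional standard Brownian motion on a complete probability space $(\Omega,\sF,\PP)$, with augmented filtration $\{\sF_t\}$. The theory of nonlinear backward stochastic differential equations (BSDEs, for short) began with Pardoux and Peng \cite{PP}, and Kobylanski \cite{Kob} extended it to generators of quadratic growth. If the terminal value and the generator also depend on the present time, as they do under non-exponential discounting, one is led to backward stochastic Volterra integral equations (BSVIEs, for short). See Lin \cite{Lin} and Yong \cite{Yong} for the Lipschitz theory, and Wang, Sun, and Yong \cite{WSY} and Fan, Wang, and Yong \cite{FWY} for the quadratic theory.

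Hao, Hu, and Wen \cite{HHW} introduced the general mean-field BSVIE
\begin{equation}\label{mf}
Y(t)=\psi(t)+\int_t^Tg\big(t,s,Y(s),Z(t,s),\PP_{Y(s)},\PP_{Z(t,s)}\big)ds-\int_t^TZ(t,s)dW(s),
\end{equation}
together with the system of $N$ particles
\begin{equation}\label{ps}
\begin{aligned}
Y^{N,i}(t)=\psi^i(t)&+\int_t^Tg^i\big(t,s,Y^{N,i}(s),Z^{N,i,i}(t,s),\mu^N(s),\nu^N(t,s)\big)ds\\
&-\sum_{j=1}^N\int_t^TZ^{N,i,j}(t,s)dW^j(s),
\end{aligned}
\end{equation}
where $\mu^N(s)=\frac1N\sum_k\delta_{Y^{N,k}(s)}$ and $\nu^N(t,s)=\frac1N\sum_k\delta_{Z^{N,k,k}(t,s)}$. Here $W^1,\dots,W^N$ are independent copies of $W$. We obtain $(\psi^i,g^i)$ from $(\psi,g)$, and $(\bar Y^i,\bar Z^i)$ from the solution of \eqref{mf}, by substituting $W^i$ for $W$. The error to be estimated is
\begin{equation}\label{err}
\cE_{N,p}(t)=\max_i\bigg\{\|Y^{N,i}(t)-\bar Y^i(t)\|_p+\Big\|\Big(\int_t^T\sum_{j=1}^N|Z^{N,i,j}(t,s)-\delta_{ij}\bar Z^i(t,s)|^2ds\Big)^{\frac12}\Big\|_p\bigg\},
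\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

In \cite{HHW}, equation \eqref{mf} is solved for three classes of generators: Lipschitz ones, quadratic ones that are bounded in $\PP_Z$, and strictly quadratic ones of sub-quadratic growth in $\PP_Z$. Much less is known about \eqref{ps}. For the first class, \cite[Theorem 4.2]{HHW} gives a rate for $1<p<2$, which degenerates as $p\uparrow2$. For the second, \cite[Theorem 4.7]{HHW} gives $\cE_{N,p}^p\le CN^{-1/(2\lambda)}$ for $p\ge2$ and some $\lambda>1$, provided that $g$ does not depend on $\PP_Z$. Whether $N^{-1/2}$ can be reached is left open there. For the third class the particle system is not treated.

For Lipschitz BSDEs, rates go back to Buckdahn, Djehiche, Li, and Peng \cite{BDLP} and Lauri\`ere and Tangpi \cite{LT}. Recently, Gao, Hu, and Wen \cite{GHW} allowed interaction through the law of $Z$, for generators that are Lipschitz in $z$. They proved coupling estimates and, in a smooth Markovian setting, sharp rates for the law of finitely many particles. For quadratic BSDEs, the rate of Hao, Hu, Tang, and Wen \cite{HHTW} again requires that $g$ be independent of $\PP_Z$. Horst, Schmidek, and Zhang \cite{HSZ} study weakly interacting quadratic BSDEs in connection with mean-field games of controls. We know of no earlier rate, even for BSDEs, for a quadratic generator with a general Wasserstein-Lipschitz dependence on $\PP_Z$.

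In this paper we treat all three classes, under the hypotheses used to solve \eqref{mf}. Let $g$ be locally Lipschitz in $\PP_Y$ for the Wasserstein distance $\cW_\sigma$, and in $\PP_Z$ for $\cW_\rho$, where $\sigma,\rho\in[1,2]$. The weakest hypothesis is $\sigma=\rho=2$. For $N\ge2$, put
\begin{equation}\label{rate}
\cR_{d,\rho}(N)=\begin{cases}
N^{-1/2}(\log N)^{d/2},& d\le2,\ \rho=1,\\
N^{-1/d}(\log N)^{1/d},& d\ge3,\ \rho=\frac{2d}{d+2},\\
N^{-\min\{\frac1d,\,\frac1\rho-\frac12\}},&\text{otherwise.}
\end{cases}
\end{equation}
Our results are the following.
\begin{enumerate}[(i)]
\item In both quadratic classes, \eqref{ps} is well posed for $N\ge N_0$, with bounds independent of $N$ (Theorem \ref{th-global}). One can take $N_0=1$ if $g$ is bounded in $\PP_Z$, but not in general (Proposition \ref{pr-blow}).
\item In both quadratic classes and for every $p<\infty$, the error tends to zero, and
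\[
\esssup_{t\in[0,T]}\cE_{N,p}(t)\le C\big(N^{-\frac1{2\sigma}}+\cR_{d,\rho}(N)\big)
\]
(Theorem \ref{th-main}). The last term is absent if $g$ does not depend on $\PP_Z$. Then $\cE_{N,p}^p\le CN^{-p/4}$, which answers the question of \cite{HHW} affirmatively.
\item In the Lipschitz class, the rate $\cR_{1,\sigma}(N)+\cR_{d,\rho}(N)$ holds at the endpoint $p=2$, with square integrable data (Theorem \ref{th-lin}).
\item Every term in these rates is optimal in the worst case over the data, already for $p=1$. For $\rho=2$ the convergence can be arbitrarily slow (Theorem \ref{th-opt}).
\end{enumerate}

The main difficulty is (i). The $i$-th generator is strictly quadratic in the block $Z^{N,i,i}$ only, and not in the whole $i$-th row, so the global results for diagonally quadratic systems in \cite{FWY} do not apply. Our tool is a Bessel-type inequality (Lemma \ref{le-bessel}). The Girsanov transforms attached to different particles act on orthogonal noises, and therefore only a few of them can substantially change the mean of a given random variable. For (ii), we combine a stability estimate for large $p$ with an inequality that reduces all moments of the sampling error to the second one (Lemma \ref{le-HJ}).

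Section \ref{s2} collects the notation and tools. Section \ref{s3} deals with solvability and stability, and Section \ref{s4} with the rates and their optimality. The proofs of four supporting results are deferred to Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Spaces and notation}

Let $\cP_2(\R^d)$ be the set of probability measures with a finite second moment, and write $\|\mu\|=\cW_2(\mu,\delta_0)$. For a finite $N$ we use the filtration of $\bW=(W^1,\dots,W^N)$, and $\E_r$ is the conditional expectation at time $r$. For a progressively measurable process $H$, set
\[
\|H\|_{\cH^p[a,b]}=\Big\|\Big(\int_a^b|H|^2ds\Big)^{\frac12}\Big\|_p,\qquad
\|H\|^2_{\cZ[a,b]}=\sup_{a\le r\le b}\Big\|\E_r\int_r^b|H|^2ds\Big\|_\infty .
\]
By path continuity, the supremum is unchanged if $r$ ranges over stopping times. Thus $\|H\|_{\cZ}$ is the BMO norm of $\int Hd\bW$.

The following convention lets us treat \eqref{mf} and \eqref{ps} together. If $N<\infty$ and $x=(x^i)_{i\le N}$ is a family of random vectors, put
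\[
\cL(x)=\frac1N\sum_i\delta_{x^i},\qquad [x]=\Big(\frac1N\sum_i|x^i|^2\Big)^{\frac12}.
\]
The symbol $N=\infty$ means that there is a single index $i$, that $\bW=W$, and that $\cL(x)=\PP_x$ and $[x]=\|x\|_2$. In both cases,
\begin{equation}\label{avg}
\|\cL(x)\|=[x],\qquad \cW_\rho(\cL(x),\cL(\bar x))\le[x-\bar x],\qquad \|[x]\|_*\le\max_i\|x^i\|_*,
\end{equation}
where $\rho\le2$ and $\|\cdot\|_*$ is the norm of $L^p$, $\cH^p$ or $\cZ$, with $p\ge2$. Write $\bZ^i=(Z^{i,j})_j$ for the $i$-th row and $Z^\circ=(Z^{i,i})_i$ for the diagonal, and let
\[
G^i[Y,Z](t,s)=g^i\big(t,s,Y^i(s),Z^{i,i}(t,s),\cL(Y(s)),\cL(Z^\circ(t,s))\big).
\]
Then \eqref{ps} and \eqref{mf} are the cases $N<\infty$ and $N=\infty$ of
\begin{equation}\label{sys}
Y^i(t)=\psi^i(t)+\int_t^TG^i[Y,Z](t,s)ds-\int_t^T\bZ^i(t,s)d\bW(s).
\end{equation}
All data and solutions are jointly measurable, $\psi(t)$ is $\sF_T$-measurable, and $Y$, $Z(t,\cdot)$ and $g(t,\cdot,y,z,\mu,\nu)$ are progressively measurable. The generator is real valued, and $(y,z,\mu,\nu)\in\R\times\R^d\times\cP_2(\R)\times\cP_2(\R^d)$.

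\begin{definition}
A \emph{solution} is a square integrable pair $(Y,Z)$ satisfying \eqref{sys} almost surely, for almost every $t$. It is a \emph{bounded solution} if each $Y^i$ is bounded and $\esssup_t\|\bZ^i(t,\cdot)\|_{\cZ[t,T]}<\infty$.
\end{definition}

We often linearize as follows. If $|u|\le\Gamma|v|+F$, with $u$ real and $\Gamma,F\ge0$, then
\begin{equation}\label{split}
u=L\cdot v+f,\qquad |L|\le\Gamma,\quad |f|\le F.
\end{equation}
Indeed, take $f=(-F)\vee(u\wedge F)$ and $L=(u-f)v|v|^{-2}\one_{\{v\ne0\}}$. Constants $C,c>0$ may change from line to line, and never depend on $N$, $i$ or $t$.

\subsection{BMO martingales}

Let $\|L\|_{\cZ[a,b]}\le\Lambda$. We use two facts from Kazamaki \cite[Theorems 2.2, 2.3 and 3.1]{Kaz}. Their constants do not depend on the dimension of $\bW$.
\begin{itemize}
\item The John--Nirenberg inequality:
\begin{equation}\label{JN}
\E_r\exp\Big(\frac1{2\Lambda^2}\int_r^b|L|^2ds\Big)\le2 .
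\end{equation}
\item The stochastic exponential of $\int Ld\bW$ is the density of a probability $\PP^L$, and it satisfies a reverse H\"older inequality. Hence there are $q=q(\Lambda)\ge2$ and $C=C(\Lambda)$ such that
\begin{equation}\label{RH}
(\E^L_r|X|)^q\le C\,\E_r|X|^q\quad\text{for every $\sF_b$-measurable $X$.}
\end{equation}
\end{itemize}
Let $0\le\alpha<1$, $\kappa\ge0$ and $0<\eta\le1$. The inequalities of Young and H\"older, together with \eqref{JN}, give
\begin{equation}\label{sub}
\E_r\exp\Big(\kappa\int_r^b|L|^{1+\alpha}ds\Big)\le2^\eta e^{C(\eta,\kappa,\alpha,\Lambda)(b-a)},\qquad
\big\||L|^\alpha\big\|_{\cZ[a,b]}\le\Lambda^\alpha(b-a)^{\frac{1-\alpha}2}.
\end{equation}

The next estimates are known; see Delbaen and Tang \cite{DT} and Briand and Confortola \cite{BC}. We include the proofs to show that the dimension plays no role.

\begin{lemma}\label{le-lin}
Let $\|L\|_{\cZ[a,b]}\le\Lambda$.
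\begin{enumerate}[(i)]
\item For $p\ge2$, one has $\|\int_a^b|L||H|ds\|_p\le p\Lambda\|H\|_{\cH^p[a,b]}$.
\item Let $p>q(\Lambda)$ and $V\in\cH^p[a,b]$, and let the adapted process $U$ satisfy
\[
U(r)=U(b)+\int_r^b(L\cdot V+f)ds-\int_r^bVd\bW,\qquad r\in[a,b].
\]
Then, with $U^*=\sup_{[a,b]}|U|$ and $X=|U(b)|+\int_a^b|f|ds$,
\[
\|U^*\|_p+\|V\|_{\cH^p[a,b]}\le C(p,\Lambda)\|X\|_p .
\]
\end{enumerate}
Both estimates also hold on $[r,b]$ with $\E_r$ in place of $\E$.
\end{lemma}

\begin{proof}
(i) Let $A(r)=\int_a^r|L||H|ds$, which we may assume bounded by stopping $H$. Integration by parts gives $\E\int_a^bA^p|L|^2ds\le\Lambda^2\E A(b)^p$. Hence
\[
\E A(b)^p=p\,\E\int_a^bA^{p-1}|L||H|ds\le p\Lambda\big(\E A(b)^p\big)^{\frac12}\Big(\E\Big[A(b)^{p-2}\int_a^b|H|^2ds\Big]\Big)^{\frac12},
\]
and H\"older's inequality yields (i).

(ii) By \eqref{RH}, $\int V(d\bW-Lds)$ is a $\PP^L$-martingale. So $|U(r)|^q\le(\E^L_rX)^q\le C\E_rX^q$, and Doob's inequality in $L^{p/q}$ gives $\|U^*\|_p\le C\|X\|_p$. Now apply It\^o's formula to $U^2$ and take $L^{p/2}$ norms. By (i) and the Burkholder--Davis--Gundy (BDG) inequality,
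\[
\|V\|_{\cH^p}^2\le\|U^*\|_p^2+2\|U^*\|_p\|X\|_p+C\|U^*\|_p\|V\|_{\cH^p},
\]
which proves (ii). For the conditional versions, multiply $H$, or $(U,V,f)$, by the indicator of an event in $\sF_r$.
\end{proof}

The following inequality is the key to the uniform bounds.

\begin{lemma}\label{le-bessel}
Let $L^1,\dots,L^N$ be $\R^d$-valued, with $\|L^i\|_{\cZ[r,T]}\le\Lambda$. Let $\PP^i$ have as density the stochastic exponential of $\int_r^\cdot L^idW^i$, and let $q=q(\Lambda)$. Then, for every $\sF_T$-measurable $X\in L^q$,
\[
\sum_{i=1}^N|\E^i_rX-\E_rX|^q\le C(\Lambda)\,\E_r|X|^q .
\]
\end{lemma}

\begin{proof}
Write $X=\E_rX+\sum_j\int_r^TH^jdW^j$, with $H\in\cH^q$. Under $\PP^i$ only $W^i$ acquires a drift, and the compensated stochastic integral is a martingale by \eqref{RH}. Thus $\E^i_rX-\E_rX=\E_r^i\int_r^TL^i\cdot H^ids$. By \eqref{RH} and Lemma \ref{le-lin}(i),
\[
\sum_i|\E^i_rX-\E_rX|^q\le C\,\E_r\sum_i\Big(\int_r^T|H^i|^2ds\Big)^{\frac q2}\le C\,\E_r\Big(\int_r^T\sum_i|H^i|^2ds\Big)^{\frac q2},
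\]
where the last step uses $q\ge2$. The BDG and Doob inequalities bound the right side by $C\E_r|X|^q$.
\end{proof}

We also need the solvability of scalar quadratic BSDEs, in a form close to Hu and Tang \cite[Lemma 2.1]{HT}.

\begin{lemma}\label{le-scalar}
Let $\xi$ be bounded and $\sF_b$-measurable, and suppose that
\[
|f(s,z)|\le\frac\gamma2|z|^2+k(s),\qquad |f(s,z)-f(s,\bar z)|\le C(1+m(s)+|z|+|\bar z|)|z-\bar z|.
\]
Here $k,m\ge0$, $m\in\cZ[a,b]$, and $\sup_r\|\E_r\exp(\kappa\int_r^bk\,ds)\|_\infty<\infty$ for all $\kappa$. Then the BSDE $U(r)=\xi+\int_r^bf(s,V)ds-\int_r^bVd\bW$ has a unique solution with $U$ bounded and $V\in\cZ[a,b]$. It satisfies
\begin{align}
e^{\gamma|U(r)|}&\le\E_r\exp\Big(\gamma|\xi|+\gamma\int_r^bk\,ds\Big),\label{sc1}\\
\gamma^2\,\E_r\int_r^b|V|^2ds&\le e^{4\gamma\|U\|_\infty}\Big(1+2\gamma\,\E_r\int_r^bk\,ds\Big).\label{sc2}
\end{align}
If the data depend measurably on a parameter, so does a version of the solution.
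\end{lemma}

\begin{proof}
Since $|\xi|+\int k\,ds$ has all exponential moments, Briand and Hu \cite[Proposition 3 and Corollary 4]{BH} provide a solution satisfying \eqref{sc1}. It is bounded, and It\^o's formula for $e^{2\gamma U}$ gives \eqref{sc2}. Uniqueness follows from \eqref{split} and Lemma \ref{le-lin}(ii).

Let $\pi_n$ be the projection onto the ball of radius $n$. The Lipschitz generators $\one_{\{m\le n\}}f(s,\pi_nz)$ satisfy the same hypotheses. By Lemma \ref{le-lin}(ii) and dominated convergence, their solutions converge to $(U,V)$. Each of them is a limit of Picard iterates, so measurability follows from Stricker and Yor \cite{SY}.
\end{proof}

\subsection{Empirical measures}

We denote by $\lambda_N$ the empirical measure of $N$ independent samples from a law $\lambda$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{le-HJ}
Let $1\le\rho\le2\le p<\infty$. Let $x_1,\dots,x_N$ be i.i.d.\ measurable $\R^d$-valued processes on an interval $I$, with $|x_k|_I:=(\int_I|x_k|^2ds)^{1/2}\in L^p$. Let $\lambda(s)$ be the law of $x_1(s)$, and set
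\[
F=\Big(\int_I\cW_\rho^2\Big(\frac1N\sum_k\delta_{x_k(s)},\lambda(s)\Big)ds\Big)^{\frac12}.
\]
Then $\|F\|_p\le C(p)\big(\|F\|_2+N^{-1/\rho}\,\|\max_k|x_k|_I\|_p\big)$.
\end{lemma}

\begin{lemma}\label{le-emp}
Let $1\le\rho\le2$. The constants $C,c$ below depend only on $d$ and $\rho$.
\begin{enumerate}[(i)]
\item For $\lambda\in\cP_2(\R^d)$ and $N\ge2$, one has $\|\cW_\rho(\lambda_N,\lambda)\|_2\le C\|\lambda\|\cR_{d,\rho}(N)$.
\item Let $\rho<2$ and $a_N=c\,\cR_{d,\rho}(N)$. For every large $N$ there is a law $\lambda$ with $\|\lambda\|\le1$ such that
\begin{equation}\label{low}
\E[1\wedge\cW_\rho(\nu_N,\nu)]\ge a_N\quad\text{for every law $\nu$ with }\tfrac12\lambda\le\nu\le\lambda+\delta_0 .
\end{equation}
If $\frac1d<\frac1\rho-\frac12$, then $\lambda$ can be chosen independent of $N$.
\item Let $\rho=2$ and let $a_N\to0$ be arbitrary. There is a single law $\lambda$ with $\|\lambda\|\le1$ for which \eqref{low} holds for all large $N$.
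\end{enumerate}
\end{lemma}

Recall also that $\E\cW_2^2(\lambda_N,\lambda)$ is at most $4\|\lambda\|^2$ and tends to zero, for every $\lambda\in\cP_2(\R^d)$.

\section{Solvability of Global Solutions}\label{s3}

In this section $1\le N\le\infty$. As in \cite{HHW}, we regard $t$ as a parameter. Given a solution of \eqref{sys}, the process $\cY^i(t,r)=\E_r[\psi^i(t)+\int_r^TG^i[Y,Z](t,s)ds]$ satisfies
\begin{equation}\label{par}
\cY^i(t,r)=\psi^i(t)+\int_r^TG^i[Y,Z](t,s)ds-\int_r^T\bZ^i(t,s)d\bW(s),\qquad Y^i(s)=\cY^i(s,s),
\end{equation}
for almost every $t$ and all $r\in[t,T]$. Conversely, \eqref{par} implies \eqref{sys}. We say that $(\bar Y,\bar Z)$ is a \emph{solution with residual} $\Theta=(\Theta^i)$ if it satisfies \eqref{sys} with the integrand $G^i[\bar Y,\bar Z]-\Theta^i$ in the $ds$-integral.

\subsection{Linear growth case}

\begin{assumption}\label{A1}
There are $\sigma,\rho\in[1,2]$ and $K>0$ such that:
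\begin{enumerate}[(i)]
\item Almost surely, for all arguments,
\[
|g(t,s,y,z,\mu,\nu)-g(t,s,\bar y,\bar z,\bar\mu,\bar\nu)|\le K\big(|y-\bar y|+|z-\bar z|+\cW_\sigma(\mu,\bar\mu)+\cW_\rho(\nu,\bar\nu)\big).
\]
\item $\E\int_0^T\big(|\psi(t)|^2+\int_t^T|g(t,s,0,0,\delta_0,\delta_0)|^2ds\big)dt\le K$.
\end{enumerate}
\end{assumption}

Solvability is known in this case \cite{Lin,HHW}. We recall the standard argument, since it also gives stability uniformly in $N$. Put
\[
\|(Y,Z)\|_{(\theta)}^2=\max_i\E\int_0^T\Big(e^{\theta t}|Y^i(t)|^2+\int_t^Te^{\theta s}|\bZ^i(t,s)|^2ds\Big)dt .
\]

\begin{proposition}\label{pr-lin}
Under Assumption \ref{A1}, system \eqref{sys} has a unique solution, and $\|(Y,Z)\|_{(0)}\le C$. Every solution $(\bar Y,\bar Z)$ with residual $\Theta$ satisfies
\[
\|(Y-\bar Y,Z-\bar Z)\|_{(0)}^2\le C\max_i\E\int_0^T\!\!\int_t^T|\Theta^i(t,s)|^2ds\,dt .
\]
Here $C$ depends only on $K$ and $T$.
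\end{proposition}

\begin{proof}
If $U(r)=\int_r^Tf\,ds-\int_r^TVd\bW$, then It\^o's formula gives
\begin{equation}\label{ito}
\E\Big[e^{\theta t}|U(t)|^2+\int_t^Te^{\theta s}|V|^2ds\Big]\le\frac1\theta\,\E\int_t^Te^{\theta s}|f|^2ds .
\end{equation}
Let $\Psi(y,z)$ solve \eqref{sys} with the given integrand $G^i[y,z]$. By \eqref{ito} and \eqref{avg}, the squared Lipschitz constant of $\Psi$ for $\|\cdot\|_{(\theta)}$ is at most $8K^2(1+T)/\theta$. Choose $\theta$ so that this equals $1/4$. Then $\Psi$ has a unique fixed point, whose distance to any $\zeta$ is at most $2\|\Psi(\zeta)-\zeta\|_{(\theta)}$. Take $\zeta=0$ for the first bound. For the second, take $\zeta=(\bar Y,\bar Z)$ and use \eqref{ito} with $f=\Theta^i(t,\cdot)$.
\end{proof}

\subsection{Quadratic growth case}

\begin{assumption}\label{A2}
There are $\sigma,\rho\in[1,2]$, $\alpha\in[0,1)$, $\gamma_0\ge0$, positive constants $K,\beta,\gamma,\tilde\gamma$, a nondecreasing function $\phi$ and a process $\ell\ge0$, progressively measurable in $s$, such that the following hold almost surely for all arguments. We abbreviate
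\[
k=\ell(t,s)+\beta|y|+\beta\|\mu\|+\gamma_0\|\nu\|^{1+\alpha}.
\]
\begin{enumerate}[(i)]
\item $|g(t,s,y,z,\mu,\nu)|\le\frac\gamma2|z|^2+k$.
\item Whenever $|y|,|\bar y|,\|\mu\|,\|\bar\mu\|\le R$,
\begin{align*}
&|g(t,s,y,z,\mu,\nu)-g(t,s,\bar y,\bar z,\bar\mu,\bar\nu)|\le\phi(R)\big(1+\|\nu\|^\alpha+\|\bar\nu\|^\alpha\big)\cW_\rho(\nu,\bar\nu)\\
&\qquad+\phi(R)\big(1+|z|+|\bar z|+\|\nu\|+\|\bar\nu\|\big)\big(|y-\bar y|+|z-\bar z|+\cW_\sigma(\mu,\bar\mu)\big).
\end{align*}
\item If $\gamma_0>0$, then $\varsigma g(t,s,y,z,\mu,\nu)\ge\frac{\tilde\gamma}2|z|^2-k$ for a fixed sign $\varsigma\in\{-1,1\}$.
\item $|\psi(t)|\le K$ and $\int_t^T\ell(t,s)ds\le K$.
\end{enumerate}
\end{assumption}

\begin{remark}
Take $\sigma=\rho=2$. The case $\gamma_0=0$ contains Assumption 2 of \cite{HHW}, in which $g$ is bounded in $\PP_Z$. The case $\gamma_0>0$ is Assumption 3 of \cite{HHW}, in which it is unbounded.
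\end{remark}

We begin with a local result, proved in the Appendix.

\begin{proposition}\label{pr-local}
Let Assumption \ref{A2} hold and let $M>0$. There is $\e>0$, independent of $N$, with the following property. Let $0\le a<b\le T$ with $b-a\le\e$, and let $\eta^i(t)$, $t\in[0,b]$, be $\sF_b$-measurable and bounded by $M$. Then the system
\[
\cY^i(t,r)=\eta^i(t)+\int_r^bG^i[Y,Z](t,s)ds-\int_r^b\bZ^i(t,s)d\bW(s),\qquad t\in[0,b],\ r\in[a\vee t,b],
\]
where $Y^i(s)=\cY^i(s,s)$, has a solution with $|\cY^i|\le M+K+1$ and $\esssup_t\|\bZ^i(t,\cdot)\|_{\cZ[a\vee t,b]}<\infty$.
\end{proposition}

The next proposition says that, for large $N$, any bound on $\cY$ improves to a fixed one.

\begin{proposition}\label{pr-apriori}
Let Assumption \ref{A2} hold. There is $M\ge K$, and for every $R>0$ there are finite $N_0(R)$ and $\Lambda(R)$, with the following property. Let $N_0(R)\le N\le\infty$ and $0\le a<T$. Suppose that \eqref{par} holds for almost every $t\in[0,T]$ and all $r\in[a\vee t,T]$, with $|\cY^i|\le R$ and $\bZ^i(t,\cdot)\in\cZ[a\vee t,T]$. Then
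\[
|\cY^i|\le M\qquad\text{and}\qquad\|\bZ^i(t,\cdot)\|_{\cZ[a\vee t,T]}\le\Lambda(R).
\]
If $\gamma_0=0$, then $N_0(R)=1$.
\end{proposition}

\begin{proof}
The constants $c_1,c_2,c_3$ below do not depend on $R$, while $C_R$ may. Set
\[
m(t,s)=[Z^\circ(t,s)],\qquad X=X(t,r)=\gamma_0\int_r^Tm(t,s)^{1+\alpha}ds,\qquad v(s)=\|[Y(s)]\|_\infty .
\]
With $Y$ and the measure arguments frozen, the $i$-th equation is a scalar BSDE. By \eqref{sub}, Lemma \ref{le-scalar} applies to it. If $\gamma_0=0$, then \eqref{sc2} gives $\Lambda(R)$, and we pass directly to Step 3. So let $\gamma_0>0$.

\medskip
\textbf{Step 1.} An energy estimate for the diagonal.

Take conditional expectations in \eqref{par} and use Assumption \ref{A2}(iii):
\[
\frac{\tilde\gamma}2\,\E_r\int_r^T|Z^{i,i}(t,s)|^2ds\le|\cY^i(t,r)|+2K+\beta\,\E_r\int_r^T\big(|Y^i(s)|+v(s)\big)ds+\E_rX .
\]
Average over $i$, or take the expectation if $N=\infty$. Since $3\gamma_0m^{1+\alpha}\le\frac{\tilde\gamma}4m^2+C$, we obtain
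\begin{equation}\label{energy}
\frac{\tilde\gamma}4\,\E_r\int_r^Tm(t,s)^2ds+2\,\E_rX\le[\cY(t,r)]+2\beta\int_r^Tv(s)ds+c_1 .
\end{equation}
In particular, $\|m(t,\cdot)\|_{\cZ}\le C_R$. Now \eqref{sc2} gives $\|\bZ^i(t,\cdot)\|_{\cZ}\le\Lambda(R)$.

\medskip
\textbf{Step 2.} A bound on $[\cY]$ that does not depend on $R$.

By \eqref{split}, $G^i[Y,Z]=L^i\cdot Z^{i,i}+f^i$, where
\[
|L^i|\le\frac\gamma2|Z^{i,i}|,\qquad |f^i|\le\ell^i+\beta|Y^i|+\beta v+\gamma_0m^{1+\alpha}.
\]
Fix $(t,r)$, and let $\PP^i$ and $q=q(\gamma\Lambda(R)/2)$ be as in Lemma \ref{le-bessel}. Put $b^i=\E^i_rX-\E_rX$. Girsanov's theorem gives $|\cY^i(t,r)|\le K+\E_r^i\int_r^T|f^i|ds$. Estimating $\E_rX$ by \eqref{energy}, we get
\begin{equation}\label{key}
|\cY^i(t,r)|\le c_2+\frac12[\cY(t,r)]+2\beta\int_r^Tv(s)ds+\beta\int_r^T\E^i_r|Y^i(s)|ds+|b^i|,
\end{equation}
with $c_2=2K+c_1/2$. The function $A(r)=2c_2e^{6\beta(T-r)}$ satisfies
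\[
A(r)=c_2+\frac12A(r)+3\beta\int_r^TA(s)ds .
\]
We measure the excess of $\cY$ over $A$. For $N<\infty$, let
\[
x^i(t,r)=\big(|\cY^i(t,r)|-A(r)\big)^+,\qquad [x]_q=\Big(\frac1N\sum_i|x^i|^q\Big)^{\frac1q},\qquad w(s)=\big\|[x(s,s)]_q\big\|_\infty .
\]
Then $[\cY]\le A+[x]_q$ and $v\le A+w$, so \eqref{key} implies
\begin{equation}\label{excess}
x^i(t,r)\le\frac12[x(t,r)]_q+2\beta\int_r^Tw(s)ds+\beta\int_r^T\E^i_rx^i(s,s)ds+|b^i| .
\end{equation}
By \eqref{RH},
\[
\frac1N\sum_i\big(\E^i_rx^i(s,s)\big)^q\le C_R\,\E_r\big([x(s,s)]_q^q\big)\le C_R\,w(s)^q .
\]
By Step 1 and \eqref{JN}, $\E_rX^q\le C_R$. Hence Lemma \ref{le-bessel} gives $[b]_q\le C_RN^{-1/q}$. Apply the norm $[\,\cdot\,]_q$ to \eqref{excess} and absorb the first term on the right:
\[
[x(t,r)]_q\le C_R\Big(N^{-1/q}+\int_r^Tw(s)ds\Big).
\]
For $r=t$, Gronwall's inequality yields $w\le C_RN^{-1/q}$. The same bound then holds for $[x(t,r)]_q$. Choose $N_0(R)$ so that it is at most $1$ for $N\ge N_0(R)$.

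If $N=\infty$, then $X$ is deterministic and $b^i=0$. The same argument, with $\|x\|_\infty$ in place of $[x]_q$, gives $x=0$. In all cases $[\cY(t,r)]\le A(0)+1$. Inserting this into \eqref{energy}, we find that $\|m(t,\cdot)\|_{\cZ}$ is bounded independently of $R$.

\medskip
\textbf{Step 3.} The bound on each particle.

By Step 2 and \eqref{sub}, $\E_re^{\gamma X}\le e^{\gamma c_3}$. If $\gamma_0=0$, this holds with $c_3=0$. Let $u(s)=\max_i\|Y^i(s)\|_\infty$. Then \eqref{sc1} gives
\[
|\cY^i(t,r)|\le2K+c_3+2\beta\int_r^Tu(s)ds .
\]
Apply Gronwall's inequality on the diagonal $r=t$, and substitute the result back. This gives $|\cY^i|\le M:=(2K+c_3)e^{2\beta T}$.
\end{proof}

We next prove stability, with the same exponent $p$ on both sides.

\begin{proposition}\label{pr-stab}
Let Assumption \ref{A2} hold. Let $(Y,Z)$ be a solution of \eqref{sys}, and let $(\bar Y,\bar Z)$ be a solution with residual $\Theta$. Suppose that $|Y^i|,|\bar Y^i|\le M$, and that $\bZ^i(t,\cdot)$ and $\bar\bZ^i(t,\cdot)$ have $\cZ$-norm at most $\Lambda$. Denote the differences by $\delta Y$ and $\delta Z$, and put
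\[
e_p(t)=\max_i\big\{\|\delta Y^i(t)\|_p+\|\delta\bZ^i(t,\cdot)\|_{\cH^p[t,T]}\big\},\qquad D_p(t)=\max_i\Big\|\int_t^T|\Theta^i(t,s)|ds\Big\|_p .
\]
There is $p_0>2$, independent of $N$, such that for every $p\ge p_0$ and almost every $t$,
\[
e_p(t)^2\le C\Big(D_p(t)^2+\int_t^TD_p(s)^2ds\Big).
\]
\end{proposition}

\begin{proof}
Fix $t$. Let $U^i=\cY^i(t,\cdot)-\bar\cY^i(t,\cdot)$, $V^i=\delta\bZ^i(t,\cdot)$, $m=[Z^\circ(t,\cdot)]$ and $\bar m=[\bar Z^\circ(t,\cdot)]$. By \eqref{avg}, the process
\[
\Gamma^i=\phi(M)\big(1+|Z^{i,i}|+|\bar Z^{i,i}|+m+\bar m\big)
\]
has $\cZ[t,T]$-norm at most $\Lambda'=\phi(M)(\sqrt T+4\Lambda)$. By \eqref{split}, $(U^i,V^i)$ solves a linear BSDE as in Lemma \ref{le-lin}(ii), with $U^i(T)=0$, $|L^i|\le\Gamma^i$, and
\[
|f^i|\le\Gamma^i\big(|\delta Y^i|+[\delta Y]\big)+\phi(M)(1+m^\alpha+\bar m^\alpha)[\delta Z^\circ]+|\Theta^i| .
\]
Take $p_0=q(\Lambda')+1$. Let $[a,b]\subset[t,T]$ with $b-a\le\e\le1$, and put $J(t)=(\int_t^Te_p(s)^2ds)^{1/2}$. Minkowski's inequality gives $\|\delta Y^i\|_{\cH^p[t,T]}\le J(t)$. By Lemma \ref{le-lin}(i), \eqref{avg} and \eqref{sub},
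\[
\Big\|\int_a^b|f^i|ds\Big\|_p\le CJ(t)+C\e^{\frac{1-\alpha}2}\max_k\|V^k\|_{\cH^p[a,b]}+D_p(t).
\]
The norms of $V^k$ are finite by \eqref{JN}. Apply Lemma \ref{le-lin}(ii), maximize over $i$, and choose $\e$ small enough to absorb the middle term. This choice does not depend on $N$ or $t$, and we obtain
\[
\max_i\|U^i(a)\|_p+\max_i\|V^i\|_{\cH^p[a,b]}\le C\Big(\max_i\|U^i(b)\|_p+J(t)+D_p(t)\Big).
\]
Iterating backward from $T$, at most $\lceil T/\e\rceil$ times, gives $e_p(t)\le C(J(t)+D_p(t))$. Since $e_p$ is bounded, the claim follows by squaring and applying Gronwall's inequality.
\end{proof}

\begin{theorem}\label{th-global}
Under Assumption \ref{A2}, there are finite $N_0,M,\Lambda$, depending only on $T,K,\alpha,\beta,\gamma,\gamma_0,\tilde\gamma$, such that \eqref{sys} has a unique bounded solution for $N_0\le N\le\infty$. It satisfies
\[
|Y^i|\le M,\qquad \esssup_{t\in[0,T]}\|\bZ^i(t,\cdot)\|_{\cZ[t,T]}\le\Lambda .
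\]
If $\gamma_0=0$, then $N_0=1$.
\end{theorem}

\begin{proof}
Take $M$ from Proposition \ref{pr-apriori}, and let $R=M+K+1$, $N_0=N_0(R)$ and $\Lambda=\Lambda(R)$. Suppose that \eqref{par} has been solved for $r\ge b\vee t$, with $|\cY^i|\le M$. This is trivially so for $b=T$. Proposition \ref{pr-local}, with $\eta^i(t)=\cY^i(t,b)$, extends the solution to $r\ge(b-\e)\vee t$, with $|\cY^i|\le R$. Proposition \ref{pr-apriori} then restores the bound $M$. After finitely many steps we have a global solution. Uniqueness follows from Proposition \ref{pr-stab} with $\Theta=0$.
\end{proof}

For $N=\infty$ this recovers \cite[Theorems 3.5 and 3.8]{HHW}. The threshold $N_0$ cannot be removed, as the following result shows. Its proof is in the Appendix.

\begin{proposition}\label{pr-blow}
There are data satisfying Assumption \ref{A2}, with $d=1$ and $\alpha=\frac12$, for which \eqref{ps} has no bounded solution when $N=2$.
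\end{proposition}

\section{Particle Systems}\label{s4}

From now on $2\le N<\infty$. Let $\bar\mu(s)$ and $\bar\nu(t,s)$ be the laws of $\bar Y^i(s)$ and $\bar Z^i(t,s)$, and let $\bar\mu^N(s)$ and $\bar\nu^N(t,s)$ be the empirical measures of these i.i.d.\ copies. The \emph{sampling error} $\cS_N$ is defined by
\[
\cS_N(t)^2=\E\int_t^T\Big(\cW_\sigma^2\big(\bar\mu^N(s),\bar\mu(s)\big)+\cW_\rho^2\big(\bar\nu^N(t,s),\bar\nu(t,s)\big)\Big)ds .
\]
The family $(\bar Y^i,\delta_{ij}\bar Z^i)$ is a solution of \eqref{ps} with residual
\begin{equation}\label{res}
\Theta^i(t,s)=g^i(t,s,\bar Y^i,\bar Z^i,\bar\mu^N,\bar\nu^N)-g^i(t,s,\bar Y^i,\bar Z^i,\bar\mu,\bar\nu).
\end{equation}
If $g$ does not depend on $\nu$, then all terms involving $\rho$ are omitted, both from $\cS_N$ and from the bounds below. The same applies to $\mu$ and $\sigma$.

\subsection{Linear growth case}

\begin{theorem}\label{th-lin}
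Under Assumption \ref{A1}, there is $C=C(K,T,d,\sigma,\rho)$ such that
\[
\int_0^T\cE_{N,2}(t)^2dt\le C\big(\cR_{1,\sigma}(N)+\cR_{d,\rho}(N)\big)^2 .
\]
The left side tends to zero for all $\sigma,\rho\in[1,2]$.
\end{theorem}

\begin{proof}
By \eqref{res} and Proposition \ref{pr-lin}, the left side is at most $C\int_0^T\cS_N(t)^2dt$. The same proposition bounds $\int_0^T\int_t^T(\|\bar\mu(s)\|^2+\|\bar\nu(t,s)\|^2)ds\,dt$. Now Lemma \ref{le-emp}(i) gives the rate, and dominated convergence gives the last assertion.
\end{proof}

\begin{remark}
Theorem 4.2 of \cite{HHW} concerns $\sigma=\rho=1$ and $1<p<2$. Its bound on $\int_0^T\cE_{N,p}^pdt$ is $N^{-(2-p)/2}$ for $d\le3$, and $N^{-\min\{p/d,(2-p)/2\}}$ for $d\ge4$. For $1\le p\le2$, Theorem \ref{th-lin} gives $N^{-p/2}(\log N)^{pd/2}$ if $d\le2$, and $N^{-p/d}$ if $d\ge3$. By Theorem \ref{th-opt}(ii), $N^{-p/3}$ cannot be improved for $d=3$. So for $d=3$ and $p<6/5$, the bound in \cite{HHW} has to be replaced by the formula given there for $d\ge4$.
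\end{remark}

\subsection{Quadratic growth case}

The following is our main result.

\begin{theorem}\label{th-main}
Let Assumption \ref{A2} hold, let $N\ge N_0$ and $1\le p<\infty$. There is $C$, depending only on $p,d,T,\phi$ and the constants of the assumption, such that for almost every $t$,
\begin{equation}\label{main1}
\cE_{N,p}(t)\le C\bigg\{\cS_N(t)+\Big(\int_t^T\cS_N(s)^2ds\Big)^{\frac12}+N^{-\frac1\sigma}+N^{-\frac1\rho}\sqrt{\log N}\bigg\}.
\end{equation}
Consequently, $\cE_{N,p}(t)\to0$ for almost every $t$, and
\begin{equation}\label{main2}
\esssup_{t\in[0,T]}\cE_{N,p}(t)\le C\big(N^{-\frac1{2\sigma}}+\cR_{d,\rho}(N)\big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\cE_{N,p}$ increases with $p$, we may take $p\ge p_0$. By Theorem \ref{th-global}, both the particle system and the copies satisfy the bounds required in Proposition \ref{pr-stab}. Assumption \ref{A2}(ii) and \eqref{res} give
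\[
|\Theta^i|\le C\big(1+|\bar Z^i|+\|\bar\nu^N\|+\|\bar\nu\|\big)\big(\cW_\sigma(\bar\mu^N,\bar\mu)+\cW_\rho(\bar\nu^N,\bar\nu)\big).
\]
By \eqref{avg}, the first bracket has $\cZ[t,T]$-norm at most $\sqrt T+3\Lambda$. Lemma \ref{le-lin}(i) therefore yields
\begin{equation}\label{Dp}
D_p(t)\le C\big\|\cW_\sigma(\bar\mu^N,\bar\mu)\big\|_{\cH^p[t,T]}+C\big\|\cW_\rho(\bar\nu^N(t,\cdot),\bar\nu(t,\cdot))\big\|_{\cH^p[t,T]} .
\end{equation}
Apply Lemma \ref{le-HJ} to both terms, with $I=[t,T]$. We have $|\bar Y^k|_I\le M\sqrt T$. By \eqref{JN},
\[
\PP\Big(\max_k|\bar Z^k(t,\cdot)|_I>u\Big)\le2Ne^{-u^2/(2\Lambda^2)},
\]
so this maximum has $L^p$ norm at most $C\sqrt{\log N}$. Thus
\[
D_p(t)\le C\big(\cS_N(t)+N^{-1/\sigma}+N^{-1/\rho}\sqrt{\log N}\big),
\]
and Proposition \ref{pr-stab} gives \eqref{main1}.

Since $\int_t^T\|\bar\nu(t,s)\|^2ds\le\Lambda^2$, the functions $\cS_N$ are uniformly bounded, and they tend to zero almost everywhere by dominated convergence. Hence $\cE_{N,p}(t)\to0$.

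By Lemma \ref{le-emp}(i), the part of $\cS_N(t)$ involving $\bar\nu$ is at most $C\Lambda\cR_{d,\rho}(N)$. For the other part, note that $\bar\mu^N(s)$ and $\bar\mu(s)$ are supported in $[-M,M]$. If $F_N$ and $F$ are their distribution functions, then
\[
\cW_\sigma^\sigma\le(2M)^{\sigma-1}\cW_1,\qquad \|\cW_1\|_2\le\int_{-M}^M\|F_N(x)-F(x)\|_2\,dx\le MN^{-1/2}.
\]
So $\|\cW_\sigma\|_2\le CN^{-1/(2\sigma)}$. Finally, $\cR_{d,\rho}(N)\ge cN^{1/2-1/\rho}$, so the last two terms of \eqref{main1} are of lower order. This proves \eqref{main2}.
\end{proof}

\begin{remark}
(a) In the setting of \cite[Theorem 4.7]{HHW}, $\sigma=2$ and $g$ does not depend on $\nu$. Then \eqref{main2} gives $\cE_{N,p}^p\le CN^{-p/4}\le CN^{-1/2}$ for $p\ge2$. If instead $\sigma=1$, it gives $\cE_{N,p}^p\le CN^{-p/2}$.

(b) Suppose that Assumption \ref{A2}(ii) holds with the two Wasserstein distances replaced by $|\int\varphi_1d(\mu-\bar\mu)|$ and $|\int\varphi_2d(\nu-\bar\nu)|$, for vector-valued Lipschitz maps $\varphi_1,\varphi_2$. The right side of \eqref{Dp} then consists of averages of centered i.i.d.\ random elements of the Hilbert space $L^2(t,T)$. The Marcinkiewicz--Zygmund inequality gives $\cE_{N,p}\le CN^{-1/2}$ in every dimension.
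\end{remark}

\subsection{Optimality of the rates}

\begin{theorem}\label{th-opt}
Let $T=2$. In each case below there is $c>0$ such that, for every large $N$, some data $(\psi,g)$ give
\[
\E|Y^{N,1}(t)-\bar Y^1(t)|\ge c\,\epsilon_N\qquad\text{for almost every }t\in[0,1].
\]
\begin{enumerate}[(i)]
\item $\epsilon_N=N^{-1/(2\sigma)}$. The data do not depend on $N$, and $g$ does not depend on $\nu$.
\item $\rho<2$ and $\epsilon_N=\cR_{d,\rho}(N)$. The data do not depend on $N$ if $\frac1d<\frac1\rho-\frac12$.
\item $\rho=2$, and $\epsilon_N$ is any prescribed sequence tending to zero. The data do not depend on $N$.
\item $\sigma<2$ and $\epsilon_N=\cR_{1,\sigma}(N)$.
\end{enumerate}
The data satisfy Assumption \ref{A1}, and in cases (i)--(iii) also Assumption \ref{A2} with $\gamma_0=0$. The constants in these assumptions are absolute.
\end{theorem}

\begin{proof}
Let $U$ be an $\sF_1$-measurable variable, uniform on $[0,1]$. Given a law $\lambda$ with $\|\lambda\|\le1$, choose a $1$-periodic Borel map $h$ such that $h(U)$ has law $\lambda$.

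\medskip
\textbf{Step 1.} Interaction through $Y$.

Let $\lambda$ be a law on $\R$, and set
\[
\psi(t)=\one_{\{t\ge1\}}h(U),\qquad g=\one_{\{s\ge1\}}\cW_\sigma(\mu,\lambda).
\]
The solution of \eqref{mf} is $(\psi,0)$. For the particle system,
\[
Y^{N,i}(t)-\bar Y^i(t)=D(t):=\E_t\int_{t\vee1}^2\cW_\sigma(\mu^N(s),\lambda)ds\ge0 .
\]
The function $\E D(t)$ equals a constant $x$ on $[0,1]$, and is at most $x$ on $[1,2]$. Since $\mu^N(s)$ is the translate of $\bar\mu^N(s)$ by $D(s)$,
\[
\E\cW_\sigma(\lambda_N,\lambda)\le\E\int_1^2\big(\cW_\sigma(\mu^N(s),\lambda)+D(s)\big)ds\le2x .
\]
If $\lambda=\frac12(\delta_0+\delta_1)$, then $\cW_\sigma(\lambda_N,\lambda)=|\lambda_N(\{1\})-\frac12|^{1/\sigma}$, and the central limit theorem gives (i). Lemma \ref{le-emp}(ii) gives (iv).

\medskip
\textbf{Step 2.} Interaction through $Z$.

Let $\lambda$ be a law on $\R^d$. By periodicity, $\int_1^2|h(U+s)|^2ds=\|\lambda\|^2\le1$. Let $\tau$ be the first time $r\ge1$ at which $|\int_1^rh(U+s)dW(s)|=2$. Doob's inequality gives $\PP(\tau\le2\,|\,\sF_1)\le\frac14$. Hence, for $s\in[1,2]$, the law $\nu_*(s)$ of
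\[
Z_*(s)=h(U+s)\one_{\{1\le s<\tau\}}
\]
satisfies $\frac12\lambda\le\nu_*(s)\le\lambda+\delta_0$. Set
\[
\psi(t)=\int_1^2Z_*dW,\qquad g=\one_{\{s\ge1\}}\big(1\wedge\cW_\rho(\nu,\nu_*(s))\big).
\]
Then $|\psi|\le2$, and \eqref{mf} is solved by $Y(t)=\E_t\psi(t)$ and $Z(t,s)=Z_*(s)$.

Fix $t\le1$, and write
\[
X:=\int_1^21\wedge\cW_\rho(\nu^N(t,s),\nu_*(s))\,ds=\E_tX+\sum_j\int_t^2H^jdW^j .
\]
By \eqref{ps}, $Y^{N,i}(t)-\bar Y^i(t)=\E_tX$ and $Z^{N,i,i}(t,\cdot)=\bar Z^i(t,\cdot)+H^i$. Since $0\le X\le1$, we have $\E\int_1^2[H]^2ds\le\E X/N$. The triangle inequality and \eqref{avg} now give
\[
\E\int_1^21\wedge\cW_\rho(\bar\nu^N(t,s),\nu_*(s))\,ds\le\E X+\sqrt{\E X/N}\le2\,\E X+\frac1N .
\]
If $\lambda$ satisfies \eqref{low}, it follows that $\E|Y^{N,1}(t)-\bar Y^1(t)|=\E X\ge\frac12(a_N-\frac1N)$. Lemma \ref{le-emp}(ii) gives (ii), because $\cR_{d,\rho}(N)\ge cN^{-1/2}$. Lemma \ref{le-emp}(iii), with $a_N=2\epsilon_N+1/N$, gives (iii).
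\end{proof}

\section{Appendix}\label{s5}

\subsection{Proof of Lemma \ref{le-HJ}}

We adapt the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. A weak triangle inequality takes the place of the norm.

\medskip
\textbf{Step 1.} The weak triangle inequality.

The function $\cW_\rho^\rho$ is convex in each argument. For two laws $\mu,\lambda$ and $\pi=\frac12(\mu+\lambda)$, this gives $\cW_\rho(\mu,\pi)\le2^{-1/\rho}\cW_\rho(\mu,\lambda)$. By the triangle inequality,
\begin{equation}\label{mix}
\cW_\rho(\mu,\lambda)\le(1-2^{-1/\rho})^{-1}\cW_\rho(\pi,\lambda)\le4\,\cW_\rho(\pi,\lambda).
\end{equation}
For $A\subset\{1,\dots,N\}$, define
\[
\lambda^A(s)=\lambda(s)+\frac1N\sum_{k\in A}\big(\delta_{x_k(s)}-\lambda(s)\big),\qquad \Phi(A)=\Big(\int_I\cW_\rho^2(\lambda^A(s),\lambda(s))ds\Big)^{\frac12}.
\]
Each $\lambda^A(s)$ is a probability measure. If $A$ and $B$ are disjoint, then $\frac12(\lambda^{A\cup B}+\lambda)=\frac12(\lambda^A+\lambda^B)$. By \eqref{mix} and convexity,
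\begin{equation}\label{quasi}
\Phi(A\cup B)\le4\Phi(A)+4\Phi(B).
\end{equation}
Convexity also shows that $J=\max_k\Phi(\{k\})$ satisfies $\|J\|_p\le2N^{-1/\rho}\|\max_k|x_k|_I\|_p$.

\medskip
\textbf{Step 2.} The stopping argument.

Let $\Phi_k=\Phi(\{1,\dots,k\})$, $\Phi_0=0$ and $\Phi^*=\max_k\Phi_k$. Then $\Phi_N=F$, and $\Phi^*\in L^p$ by \eqref{quasi}. The measures $\lambda^{\{1,\dots,k\}}(s)$ form a martingale in $k$, and $\cW_\rho^2(\cdot,\lambda(s))$ is convex because $\rho\le2$. So $\Phi_k^2$ is a submartingale, and
\begin{equation}\label{doob}
\PP(\Phi^*>u)\le u^{-2}\,\E F^2 .
\end{equation}
Suppose that $\Phi^*>36u$ and $J\le u$, and let $k$ be the first index with $\Phi_k>u$. By \eqref{quasi}, $\Phi_k\le8u$, and therefore $\max_{n>k}\Phi(\{k+1,\dots,n\})>u$. For fixed $k$, this last event is independent of $x_1,\dots,x_k$ and has probability at most $\PP(\Phi^*>u)$. Summing over $k$, we get
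\[
\PP(\Phi^*>36u)\le\PP(J>u)+\PP(\Phi^*>u)^2 .
\]
Multiply by $pu^{p-1}$ and integrate. For every $u_0>0$,
\[
36^{-p}\,\E(\Phi^*)^p\le\E J^p+u_0^p+\PP(\Phi^*>u_0)\,\E(\Phi^*)^p .
\]
We may assume $\E F^2>0$. Take $u_0^2=2\cdot36^p\,\E F^2$, and use \eqref{doob} to absorb the last term. \qed

\subsection{Proof of Lemma \ref{le-emp}}

We use the dyadic decomposition of Fournier and Guillin \cite{FG}, where the powers of $N$ in \eqref{rate} already appear; see also Dedecker and Merlev\`ede \cite{DM}. What we need in addition are the exact logarithms in the critical cases, and lower bounds that hold for all $\nu$ as in \eqref{low}.

We rely on two known facts. First, by \cite[Theorem 1]{FG}, a law $\lambda$ on the unit ball satisfies
\[
\E\cW_\rho^\rho(\lambda_n,\lambda)\le C\begin{cases}n^{-1/2},&\rho>d/2,\\ n^{-1/2}\log(1+n),&\rho=d/2,\\ n^{-\rho/d},&\rho<d/2.\end{cases}
\]
Second, let $d\le2$ and $n\ge2$. Then $\E\cW_1(\lambda_n,\lambda)\le Cn^{-1/2}(\log n)^{(d-1)/2}$ for every law on a fixed cube, and the uniform law satisfies the reverse inequality with another constant. For $d=2$ this is the theorem of Ajtai, Koml\'os, and Tusn\'ady \cite{AKT}, in the form given by Bobkov and Ledoux \cite{BL}. For $d=1$ the lower bound follows by comparing the means.

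\medskip
\textbf{Step 1.} Proof of (i).

The case $\rho=2$ is trivial. Let $\rho<2$ and, by scaling, $\|\lambda\|=1$. Set
\[
(\theta,l_N)=\begin{cases}(1-\rho/d,\ 1),&\rho<d/2,\\ ((1+\rho)/4,\ 1),&\rho\ge d/2,\ \rho>1,\\ (1/2,\ (\log N)^{(d-1)/2}),&\rho=1,\ d\le2.\end{cases}
\]
Then $\frac12\le\theta<1$, and every law $\pi$ on the unit ball satisfies $n\,\E\cW_\rho^\rho(\pi_n,\pi)\le Cl_Nn^\theta$ for $n\le N$.

Let $B_0=\{|x|\le1\}$, $B_k=\{2^{k-1}<|x|\le2^k\}$ and $p_k=\lambda(B_k)$, so that $\sum_k4^kp_k\le5$. Let $N_k$ be the number of samples in $B_k$. Couple the mass $p_k\wedge(N_k/N)$ optimally within each $B_k$, and couple the remaining mass arbitrarily. This gives
\[
\cW_\rho^\rho(\lambda_N,\lambda)\le\sum_k\Big(p_k\wedge\frac{N_k}N\Big)\cW_\rho^\rho\big(\lambda_N(\cdot|B_k),\lambda(\cdot|B_k)\big)+2\sum_k2^{k\rho}\Big|\frac{N_k}N-p_k\Big| .
\]
Note that $\E|N_k-Np_k|\le\min\{2Np_k,\sqrt{Np_k}\}\le2(Np_k)^\theta$. Conditioning on $N_k$, we see that the $k$-th terms have expectation at most $C2^{k\rho}\min\{p_k,\ l_NN^{\theta-1}p_k^\theta\}$. Use the first of these two bounds when $4^k>N$, and the second otherwise:
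\[
\E\cW_\rho^\rho(\lambda_N,\lambda)\le CN^{\frac\rho2-1}+Cl_NN^{\theta-1}\sum_{4^k\le N}2^{k(\rho-2\theta)}(4^kp_k)^\theta .
\]
The sum is at most $C$ if $\rho<2\theta$, and at most $CN^{\rho/2-\theta}$ if $\rho>2\theta$. If $\rho=2\theta$, H\"older's inequality bounds it by $C(\log N)^{1-\theta}$. In every case $\E\cW_\rho^\rho\le C\cR_{d,\rho}(N)^\rho$.

Replacing one sample $X$ by $X'$ changes $\cW_\rho$ by at most $N^{-1/\rho}|X-X'|$. The Efron--Stein inequality gives $\mathrm{Var}(\cW_\rho)\le N^{1-2/\rho}\le C\cR_{d,\rho}(N)^2$, and (i) follows.

\medskip
\textbf{Step 2.} Proof of (ii).

Let $w=\cW_\rho(\nu_N,\nu)$ and $\cR=\cR_{d,\rho}(N)$. As $\|\nu\|\le1$, part (i) gives $\|w\|_2\le C\cR$. It suffices to prove $\|w\|_\rho\ge c\cR$. Indeed, interpolation then gives $\E w\ge c\cR$, and $1\wedge w\ge w-w^2$.

Suppose that $0\le u(x)\le|x|$, and that the open ball with center $x$ and radius $u(x)$ has $\lambda$-measure at most $\frac1{2N}$. This ball avoids the origin, so its $\nu$-measure is at most $\frac1{2N}$ as well. It therefore contains no sample with probability at least $\frac12$. Since $w^\rho\ge\int\mathrm{dist}(x,\mathrm{supp}\,\nu_N)^\rho\nu(dx)$, we get
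\begin{equation}\label{void}
\E w^\rho\ge\frac14\int u^\rho\,d\lambda .
\end{equation}
Let $\mathbf e$ be a unit vector, and let $Q=[\frac3{4\sqrt d},\frac1{\sqrt d}]^d$. For $\lambda=(1-\frac1{2N})\delta_0+\frac1{2N}\delta_{\sqrt N\mathbf e}$, the choice $u(x)=|x|$ gives $\E w^\rho\ge\frac18N^{\rho/2-1}$. For $\lambda$ uniform on $Q$, the choice $u=cN^{-1/d}\one_Q$ gives $\E w^\rho\ge cN^{-\rho/d}$. These two laws cover the third line of \eqref{rate}.

For the critical cases, let $n=\lfloor\log_{16}N\rfloor$. Let $\lambda$ put mass $p_k=1/(n4^k)$ uniformly on $Q_k=2^kQ$, for $1\le k\le n$, and the remaining mass at $0$. Then $\|\lambda\|\le1$, and $Np_k\ge N^{1/4}$ for large $N$. The cube $Q_k$ has diameter $2^k/4$, and its distance to the rest of the support is at least $2^k/4$.

If $d\ge3$ and $\rho=2d/(d+2)$, take $u=c2^k(Np_k)^{-1/d}$ on $Q_k$. Since $1-\rho/d=\rho/2$, \eqref{void} gives
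\[
\E w^\rho\ge cN^{-\rho/d}\sum_{k=1}^n(4^kp_k)^{\rho/2}=c\,(n/N)^{\rho/d}.
\]

Now let $d\le2$ and $\rho=1$. Write $\nu=\frac12(\lambda+\lambda')$. Generate each sample from $\nu$ by tossing a fair coin to choose between a sample from $\lambda$ and one from $\lambda'$. Conditioning on the samples from $\lambda$, and using Kantorovich duality and Jensen's inequality, we get $\E w\ge\frac12\E\cW_1(\lambda_N,\lambda)$.

Let $N_k$ be the number of samples from $\lambda$ in $Q_k$. On $Q_k$, let $f$ be an optimal $1$-Lipschitz potential between $\lambda_N(\cdot|Q_k)$ and $\lambda(\cdot|Q_k)$, with mean zero under the latter. Set $f=0$ at the origin, and on $Q_k$ if $N_k=0$. Then $|f|\le2^k/4$ on $Q_k$, so $f$ is $2$-Lipschitz on the support of $\lambda$. Hence
\[
2\,\cW_1(\lambda_N,\lambda)\ge\int f\,d\lambda_N=\sum_k\frac{N_k}N\,\cW_1\big(\lambda_N(\cdot|Q_k),\lambda(\cdot|Q_k)\big).
\]
By Chebyshev's inequality, $N_k\ge Np_k/2$ with probability at least $\frac12$. The lower bound for uniform laws now gives
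\[
\E w\ge\frac cN\sum_{k=1}^n2^k\sqrt{Np_k}\,(\log N)^{\frac{d-1}2}\ge cN^{-\frac12}(\log N)^{\frac d2}.
\]

\medskip
\textbf{Step 3.} Proof of (iii).

Choose positive integers $n_0,n_1,\dots$ such that $n_k\ge4n_{k-1}$, and $a_N\le2^{-k-3}$ for $N>n_{k-1}$. Let $\lambda$ put mass $2^{-k}/n_k$ at $\sqrt{n_k}\,\mathbf e$, for $k\ge1$, and the remaining mass at $0$. Then $\|\lambda\|=1$.

Let $n_{k-1}<N\le n_k$. With probability at least $\frac12$, no sample from $\nu$ equals $\sqrt{n_k}\,\mathbf e$. All other atoms lie at distance at least $\sqrt{n_k}/2$ from this point, so $\cW_2^2(\nu_N,\nu)\ge2^{-k-3}$ on that event. Thus $\E[1\wedge\cW_2(\nu_N,\nu)]\ge2^{-(k+5)/2}\ge a_N$. \qed

\subsection{Proof of Proposition \ref{pr-local}}

We follow the fixed point scheme of \cite{HT} and \cite[Proposition 3.4]{HHW}, and take maxima over the particles so that the constants do not depend on $N$. Let $R=M+K+1$ and $\Lambda^2=\gamma^{-2}e^{4\gamma R}(1+2\gamma(K+1))$. Let $\mathscr B$ be the complete metric space of pairs $(y,z)$ with
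\[
\|y\|:=\max_i\|y^i\|_{L^\infty([a,b]\times\Omega)}\le R,\qquad \|z\|:=\max_i\esssup_{t\in[0,b]}\|\mathbf z^i(t,\cdot)\|_{\cZ[a\vee t,b]}\le\Lambda .
\]

\textbf{Step 1.} A map from $\mathscr B$ into itself.

Given $(y,z)\in\mathscr B$, put $m=[z^\circ]$. For each $i$ and almost every $t$, Lemma \ref{le-scalar} solves the scalar BSDE on $[a\vee t,b]$ with terminal value $\eta^i(t)$ and generator
\[
\bZ^i\mapsto g^i\big(t,s,y^i(s),Z^{i,i},\cL(y(s)),\cL(z^\circ(t,s))\big).
\]
Call the solution $(\cY^i(t,\cdot),\bZ^i(t,\cdot))$, and let $Y^i(s)=\cY^i(s,s)$. By \eqref{avg} and \eqref{sub}, for small $\e$,
\[
\E_r\exp\Big(\gamma\int_r^b(2\beta R+\gamma_0m^{1+\alpha})ds\Big)\le e^\gamma .
\]
Then \eqref{sc1} gives $|\cY^i|\le R$. Jensen's inequality and \eqref{sc2} give $\|Z\|\le\Lambda$. So $(Y,Z)\in\mathscr B$.

\medskip
\textbf{Step 2.} The map is a contraction.

Take two inputs, and let $\Gamma^i=\phi(R)(1+|Z^{i,i}|+|\bar Z^{i,i}|+m+\bar m)$, whose $\cZ$-norm is at most $C$. By \eqref{split}, the difference of the outputs solves a linear BSDE with terminal value zero, $|L^i|\le\Gamma^i$, and
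\[
|f^i|\le2\Gamma^i\|y-\bar y\|+\phi(R)(1+m^\alpha+\bar m^\alpha)[z^\circ-\bar z^\circ].
\]
Fix a sufficiently large $p$, and let $\e\le1$. The conditional form of Lemma \ref{le-lin}, together with \eqref{JN} and \eqref{sub}, gives
\[
\|Y-\bar Y\|+\|Z-\bar Z\|\le C\e^{\frac12}\|y-\bar y\|+C\e^{\frac{1-\alpha}2}\|z-\bar z\| .
\]
For small $\e$ this is a contraction, and its fixed point is the required solution. \qed

\subsection{Proof of Proposition \ref{pr-blow}}

The two particles take turns. On each of a sequence of shrinking intervals, one of them has a large diagonal integrand, and the other converts it into a still larger oscillation of its own value.

\medskip
\textbf{Step 1.} One amplification.

For $n\ge1$, let $\delta=2^{-n}$, $R=R_n=2^{8n+160}$ and $h_n(z)=(|z|\wedge R_n)^{3/2}$. Let $B,\hat B$ be independent real Brownian motions on $[0,\delta]$. For a terminal value $\xi\in[0,R]$ and a constant $c\in[0,1]$, consider
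\begin{align}
P(r)&=\xi+\int_r^\delta\tfrac12Q^2ds-\int_r^\delta(Q\,dB+\hat Q\,d\hat B),\label{bl1}\\
U(r)&=\int_r^\delta\big(\tfrac12\hat V^2+c\,h_n(Q)\big)ds-\int_r^\delta(V\,dB+\hat V\,d\hat B).\label{bl2}
\end{align}
Write $p_n=P(0)$ and $v_n(c)=U(0)$. We claim that one can choose $\xi=F_n(B,S_n(\hat B))$, where $F_n$ takes values in $[0,R]$ and $S_n$ takes finitely many values in $[0,1]$, so that
\begin{equation}\label{amp}
p_n\ge1,\qquad v_n(1)\ge R_{n+1}.
\end{equation}

Put $u=2R^{1/2}$, and let $\PP^u$ be the probability under which $\hat B$ has drift $u$. Let $P^0$ be the process
\[
\frac R2+R^{3/4}B(r)+\frac R4\big(\hat B(r)-ur\big),
\]
stopped at its exit time $\tau$ from $(0,R)$. Since $Ru/4=R^{3/2}/2$, it solves \eqref{bl1} with $\xi=P^0(\delta)$ and $Q^0=R^{3/4}\one_{\{r<\tau\}}$. Under $\PP^u$ it is a martingale with variance at most $R^2/8$, so $\PP^u(\tau\le\delta)\le\frac12$. Thus $\E^u\int_0^\delta h_n(Q^0)ds\ge\frac\delta2R^{9/8}$.

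Now take $\xi=\E[P^0(\delta)\,|\,\sigma(B)\vee\mathscr G_k]$, where the finite $\sigma$-fields $\mathscr G_k$ increase to $\sigma(\hat B)$. This $\xi$ has the required form, and it tends to $P^0(\delta)$ in every $L^p$ as $k\to\infty$. By \eqref{sc2} and Lemma \ref{le-lin}(ii), the solutions of \eqref{bl1} converge too. So for large $k$ we have $p_n\ge1$ and $\E^u\int_0^\delta h_n(Q)ds\ge\frac\delta4R^{9/8}$. Since $\frac12\hat V^2\ge u\hat V-\frac12u^2$, equation \eqref{bl2} gives
\[
v_n(1)\ge\frac\delta4R^{9/8}-2\delta R=2^{-n}(2^{n+18}-2)R\ge2^8R .
\]
This proves \eqref{amp}.

The function $v_n$ is continuous by Lemma \ref{le-lin}(ii), and $v_n(0)=0$. So it has a Borel right inverse $w_n:[0,R_{n+1}]\to[0,1]$. For $n=0$, set $h_0\equiv R_1$ and $w_0(x)=x/R_1$.

\medskip
\textbf{Step 2.} The data.

Let $T=3$, $t_n=1+2^{1-n}$ and $I_n=[t_{n+1},t_n)$, for $n\ge0$. Let $W^{(n)}$ be the increment path of $W$ on $I_n$. Call a particle with Brownian motion $W$ a \emph{sender} on $I_n$ if $\one_{\{W(1)>0\}}\equiv n\pmod 2$, and a \emph{receiver} otherwise. Put
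\[
a_n=\sum_{1\le k<n,\ n-k\text{ even}}p_k,
\]
so that $a_n\to\infty$. Let $c_n:\R\to[0,1]$ be the random piecewise linear function which vanishes outside $(a_n-1,a_n+2)$ and interpolates the values
\[
c_n(a_n+x)=w_n\big(F_{n+1}(W^{(n+1)},x)\big),\qquad x\text{ in the range of }S_{n+1}.
\]
It is $\sF_{t_{n+1}}$-measurable and has a deterministic Lipschitz bound.

Write $y'=2\int x\,\mu(dx)-y$ and $z'=2\int x\,\nu(dx)-z$. For $t\in I_m$ and $s\in I_n$, define
\[
\psi(t)=S_{m+1}(W^{(m+1)}),\qquad g=\tfrac12z^2+\one_{\{n\le m-2\}}\one_{\{\text{receiver on }I_n\}}\,c_n(y')\,h_n(z').
\]
For all other $(t,s)$ let $g=\frac12z^2$, and for all other $t$ let $\psi(t)=0$. Note that $\psi(t)$ is $\sF_t$-measurable.

We have $0\le\psi\le1$ and $\frac12z^2\le g\le C(1+z^2+\|\nu\|^{3/2})$. For $s\in I_n$, the second term of $g$ is globally Lipschitz for $\cW_1$, with some constant $K_n$, and it vanishes if $3(|y|\vee\|\mu\|)\le a_n-1$. Hence Assumption \ref{A2} holds with $\alpha=\frac12$, any $\sigma,\rho\in[1,2]$, and any nondecreasing $\phi$ such that $\phi(x)\ge1+\max\{K_n:a_n\le3x+1\}$.

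\medskip
\textbf{Step 3.} Blow-up for $N=2$.

Suppose that a bounded solution exists. We work on the $\sF_1$-measurable event $\{W^1(1)>0>W^2(1)\}$. There, each $I_n$ has one sender and one receiver, their roles alternate, and $(y',z')$ are the value and the diagonal integrand of the other particle. Let $\xi_n=F_n(B,S_n(\hat B))$, where $B$ and $\hat B$ are the increments on $I_n$ of the sender and of the receiver. We prove by induction on $m$ that, for almost every $t\in I_m$,
\begin{equation}\label{ind}
Y^i(t)=\psi^i(t)+\sum_{1\le k<m,\ i\text{ sender on }I_k}p_k .
\end{equation}
For $m\le1$ the generator is $\frac12z^2$, and \eqref{ind} is clear.

Let $m\ge2$ and $t\in I_m$. For $n\le m-2$, the induction hypothesis shows that the receiver on $I_n$ has $c_n(y')=w_n(\xi_{n+1})$ on that interval. We now compute $\cY^i(t,\cdot)-\psi^i(t)$ backward in time, using uniqueness for scalar BSDEs and the independence of Brownian increments.
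\begin{itemize}
\item At time $t_1$, the receiver on $I_0$ has the value $\xi_1$, and the other particle has the value $0$.
\item Let $1\le n\le m-2$. Up to additive constants, the sender on $I_n$ solves \eqref{bl1} with $\xi=\xi_n$, and the receiver solves \eqref{bl2} with the $\sF_{t_{n+1}}$-measurable coefficient $c=w_n(\xi_{n+1})$. So at time $t_{n+1}$ the sender's term $\xi_n$ has become $p_n$, while the receiver, who is the next sender, has gained $v_n(c)=\xi_{n+1}$.
\item On $I_{m-1}$ and $I_m$ the interaction is switched off. The term $\xi_{m-1}$ becomes $p_{m-1}$, and nothing else changes.
\end{itemize}
This proves \eqref{ind}. In particular, the sender on $I_m$ has $Y^i\ge a_m$ there. Since $a_m\to\infty$, the solution is not bounded, a contradiction. \qed

\section{Conclusions}

The hypotheses under which the mean-field BSVIE \eqref{mf} was solved in \cite{HHW} also suffice for propagation of chaos. Quadratic growth costs nothing in the rate: in every $L^p$, the error is controlled by the sampling error of independent copies, up to the small remainder in \eqref{main1}. The resulting orders are $N^{-1/(2\sigma)}+\cR_{d,\rho}(N)$ in the quadratic case and $\cR_{1,\sigma}(N)+\cR_{d,\rho}(N)$ in the Lipschitz case. They are optimal over the respective classes, although particular interactions converge faster. Two restrictions cannot be avoided: there is no universal rate for $\rho=2$, and the number of particles must be large enough when $g$ is unbounded in the law of $Z$. We have not tried to find the smallest admissible $N_0$.

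\end{document}
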